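# Competing bandit platforms with shared data: all equilibria and the exact price of anarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jagadeesan, Jordan and Haghtalab showed that two competing platforms can serve their N users suboptimally even when they share all data. Their result is qualitative, and it covers symmetric equilibria and two-point priors. We treat every integrable prior. With any positive amount of background information, all pure equilibria, symmetric or not, have the same outcome, and it is strictly suboptimal. A user's equilibrium gain from everyone else's data is at most the regret of a lone user with full feedback, whatever N is. For finitely supported and Gaussian priors, among others, it follows that patient users with little background information do asymptotically no better than they would alone. Their regret is then asymptotically N times the optimum, which is the largest possible factor.

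## 1. Previous results and what is new

In the model of [JJH], two platforms commit to bandit algorithms, which map posteriors to actions. Each of N users then joins one platform. Let R₁ be the best utility of a lone user, and R_N the best per-user utility of N cooperating users. The main results of [JJH] are as follows.

- **Separate data** (Theorems 2 and 3). Under information monotonicity and richness assumptions, the equilibrium utilities fill [R₁, R_N].
- **Shared data** (Theorems 4 and 5). In the continuous-time risky–safe problem with a two-point prior, all *symmetric* equilibria have the same utility α*. Without discounting and with background information, R₁ < α* < R_N. With discounting, no background information and an optimistic prior, R₁ ≤ α* < R_N.
- **Shared data** (Theorem 7). Under a further monotonicity assumption, symmetric equilibria have utility in [R₁, R_N].

Theorems 4 and 5 rest on Bolton and Harris's analysis of strategic experimentation with two-point priors [BH99, BH00]. The furthest extension to other priors that I know is by Keller and Rady [KR]. They find the unique symmetric Markov perfect equilibrium, in Lipschitz strategies, for finitely supported priors and for two conjugate families. Their method needs undiscounted payoffs.

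This paper adds three things.

1. **All equilibria, for all priors.** With background information, we prove existence, uniqueness of the outcome and strict misalignment. This covers asymmetric equilibria and every positive discount rate, with no monotonicity assumption.
2. **The position of α\* in the interval.** We prove α* ≤ R₁ + F for an explicit F that does not depend on N.
3. **The exact price of anarchy.** Measured in regret it is N, and this value is the limit for wide classes of priors.

To my knowledge, items 2 and 3 and the treatment of asymmetric platform equilibria are new even for two-point priors.

Several ideas come from earlier work. Dividing the Bellman equation by the total sampling intensity is from [BH00]. Without discounting, our equilibrium algorithm is that of [BH00, KR]. Item 2 has a precursor in [KRC], where the symmetric equilibrium for exponential bandits stops at the single-agent cutoff. The single-user rates in Section 6 are of the classical type of [LR, L].

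## 2. Model and statements

### The bandit

Normalize the safe reward to 0 and the noise variance to 1. The risky mean θ has a prior μ with E|θ| < ∞ that gives positive mass to both signs. The discount rate is r ≥ 0. Background information arrives at rate ζ ≥ 0, which is σ²/σ_b² in [JJH]. We assume r + ζ > 0 and N ≥ 2.

We measure time by the amount τ of data collected. Let Y_τ = θτ + W_τ, where W is a Brownian motion, and let (𝓕_τ) be the usual filtration of Y. The posterior is

$$Z_\tau(d\theta)\propto e^{\theta Y_\tau-\theta^2\tau/2}\mu(d\theta).$$

It is a time-homogeneous Markov process on the set 𝒵 of such posteriors. We write E_z when it starts at z, and E = E_μ. Put

$$a(z)=\int\theta^+dz,\qquad b(z)=\int\theta^-dz,\qquad d=b-a,\qquad g=\min(a,b).$$

Thus a and b are the flow regrets of the safe and risky arms, and −d is the posterior mean.

As in [JJH], an *algorithm* is a measurable map 𝒵 → [0,1] giving the fraction of time spent on the risky arm. In proofs we also use *policies*, which are progressively measurable [0,1]-valued functionals of Y. Functions inside time integrals are evaluated at Z_τ.

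Suppose a user follows y while the others who feed her repository have total intensity X. Data arrive at speed v = ζ + y + X, so real time is t = ∫₀^τ ds/v. Her regret E∫e^{−rt}(θ⁺ − yθ)dt is

$$L^{y,X}(z)=E_z\int_0^\infty D_\tau\,\frac{a+yd}{v}\,d\tau,\qquad D_\tau=\exp\Big(-\int_0^\tau\frac r v\,ds\Big).\tag{1}$$

For r > 0 this equals

$$L^{y,X}(z)=\frac{a(z)}r+E_z\int_0^\infty D_\tau\,\frac{yd}{v}\,d\tau.\tag{2}$$

When ζ = 0 we use (2), with r/0 = ∞ and 0/0 = 0. If D reaches 0, no further data are ever collected. Utility is a constant minus regret.

Let L_n be the infimum of L^{x,(n−1)x}(μ) over algorithms x. So L₁ and L_N correspond to R₁ and R_N. From (1) and (2),

$$nL_n(r,\zeta)=L_1(r/n,\zeta/n).\tag{3}$$

A lone user who sees the risky arm's payoff without having to pull it plays greedily. Her regret is

$$F=\frac1{1+\zeta}\,E\int_0^\infty e^{-r\tau/(1+\zeta)}g\,d\tau .$$

When r = 0 we assume F < ∞. This holds for every finitely supported prior.

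For states, "a.e." refers to the measure ν = ∫₀^∞ e^{−τ}P(Z_τ ∈ ·)dτ. Algorithms that agree a.e. produce the same outcomes, and we identify them.

### The market

The game is that of [JJH]. The platforms choose algorithms, and the users choose platforms in a pure Nash equilibrium. A platform's payoff is its smallest number of users over all user equilibria. An *equilibrium* is a pure Nash equilibrium between the platforms. Data are shared except in Proposition 4.

**Theorem 1.** Let ζ > 0. There is an algorithm x_* such that (x_*, x_*) is an equilibrium. In every equilibrium, symmetric or not, and in every user equilibrium that follows it, every user is served by x_*. The resulting regret L_* satisfies

$$L_N<L_*<L_1 .$$

Below, L_eq is the regret in any equilibrium if ζ > 0, and in any symmetric equilibrium if ζ = 0.

**Theorem 2.** For every prior and every N,

$$L_1-F\ \le\ L_{\rm eq}\ \le\ L_1\ \le\ NL_N,\qquad\text{and}\qquad F\le \tfrac12E\big[1/|\theta|;\ \theta\ne0\big].$$

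If ζ = 0, a symmetric equilibrium exists, and L_eq > L_N unless never exploring is optimal for the team.

In the notation of [JJH], Theorem 2 sharpens both of their Theorems 4 and 5 to

$$\alpha^*\le R_1+\frac{\sigma^2}{2}\Big(\frac p{h-s}+\frac{1-p}{s-l}\Big).$$

The added term does not depend on N, r or ζ. By the next theorem, R_N − R₁ is unbounded. Let θ₊ = inf(supp μ ∩ (0,∞)).

**Theorem 3.** Consider either of the following limits.

- **(G)** θ₊ > 0, as for any finitely supported prior, and r + ζ → 0. Put
$$\Lambda=2E\big[|\theta|/(\theta_+-\theta)^2;\ \theta<0\big]\log\frac1{r+\zeta}.$$
- **(S)** Near 0 the prior has a density p that is continuous and positive at 0, as for any Gaussian prior, and r → 0 with 0 ≤ ζ ≤ r. Put Λ = ½ p(0) log²(1/r).

Then L₁ ∼ Λ, and L_eq ∼ Λ uniformly in N. For fixed N we have L_N ∼ Λ/N, and hence

$$\frac{L_{\rm eq}}{L_N}\to N,\qquad \frac{L_1-L_{\rm eq}}{L_1-L_N}\to0 .$$

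So users obtain a vanishing share of the possible gain from pooling data. The reason is that, at an interior exploration intensity, each user is indifferent between exploring and free-riding. Each therefore loses the full cost of every observation, as if she had made it alone.

The two data regimes could not be compared under discounting in [JJH], because the monotonicity assumption was unavailable there. The next result allows the comparison.

**Proposition 4.** Let r, ζ > 0 and let data be separate. Every value in [L_N, L₁] is the users' regret in some equilibrium.

**Scope.** Like Theorems 4 and 5 of [JJH], our results concern one risky and one safe arm in continuous time. For ζ = 0 we claim neither uniqueness nor anything about asymmetric equilibria. The model's restriction to functions of the posterior matters, since history-dependent punishments can restore efficiency in strategic experimentation [HKR].

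## 3. Tools

### The posterior

The processes a(Z) and b(Z) are martingales, so g(Z) is a supermartingale. The quantity g is the Bayes risk of guessing the sign of θ when an error costs |θ|. Comparing with the guess sign(Y_τ) gives

$$E_z\,g(Z_\tau)\le E_z\big[|\theta|\,\Phi(-|\theta|\sqrt\tau)\big]\longrightarrow 0\qquad(\tau\to\infty),\tag{4}$$

where Φ is the normal distribution function. Since ∫₀^∞Φ(−c√τ)dτ = 1/(2c²), the bound on F in Theorem 2 follows.

For τ > 0, the variable Y_τ has a positive density. The posterior is continuous in Y_τ for the distance ∫|θ| d|z − z′|. The posterior mean is strictly increasing in Y_τ, because its derivative is the posterior variance, and it takes both signs. Hence d ≠ 0 a.e., and from every starting state both signs of d have positive probability.

### Rates

Let 𝓑 be the Banach space of measurable functions u on 𝒵 with sup |u|/(a+b) < ∞. We say that u ∈ 𝓑 has *rate* k ∈ 𝓑 if u(Z_τ) + ∫₀^τ k ds is a martingale from every starting state.

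**Lemma 5.** Let κ ≥ 0 be bounded and progressively measurable, and put D_τ = exp(−∫₀^τ κ ds).

(i) If u has rate k, then for every finite T,
$$u(z)=E_z\Big[D_Tu(Z_T)+\int_0^TD_\tau(k+\kappa u)\,d\tau\Big].$$

(ii) Suppose κ is a function of the state and is bounded away from 0. If φ ∈ 𝓑, then u(z) = E_z∫₀^∞ Dφ dτ lies in 𝓑 and has rate φ − κu.

*Proof.* (i) In E_z[D_T u(Z_T)], substitute D_T = 1 − ∫₀^T κD dτ. Then use E[u(Z_T) | 𝓕_τ] = u(Z_τ) − E[∫_τ^T k ds | 𝓕_τ] and Fubini's theorem.

(ii) We have u ∈ 𝓑 because (a+b)(Z) is a martingale. Put J_τ = ∫_τ^∞(D_s/D_τ)φ ds. Then E[J_τ | 𝓕_τ] = u(Z_τ) and J₀ = J_T + ∫₀^T(φ − κJ)dτ. Take expectations and use the Markov property. ∎

Define

$$h(y,X;\ell)=\frac{a-r\ell+yd}{\zeta+y+X}.$$

Suppose r > 0 and v is bounded away from 0. Lemma 5(i) with κ = r/v shows that, whenever u has rate k,

$$L^{y,X}(z)-u(z)=E_z\int_0^\infty D_\tau\,[h(y,X;u)-k]\,d\tau.\tag{5}$$

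This also holds when y and X are given by policies. When they are functions of the state, Lemma 5(ii) shows that L^{y,X} has rate h(y,X;L^{y,X}).

For r > 0, the constant algorithms 0 and 1 have regrets a/r and b/r, whatever X is. The algorithm 1 − ½·1{d>0} has flow regret b − d⁺/2. Therefore, for r > 0, any ζ ≥ 0 and any team size,

$$\text{the optimal team regret from }z\text{ is strictly less than }b(z)/r.\tag{6}$$

### A one-state game

Let ζ > 0. Direct calculation gives

$$h(x,X;\ell)-h(y,X;\ell)=\frac{(y-x)\,[a-r\ell-d(\zeta+X)]}{(\zeta+x+X)(\zeta+y+X)}.\tag{7}$$

Call x ∈ [0,1] *stable* at (z,ℓ) if y = x minimizes h(y,(N−1)x;ℓ) over y ∈ [0,1].

For 0 ≤ rℓ ≤ g, put A = a − rℓ ≥ 0 and B = b − rℓ ≥ 0, so that d = B − A. Define

$$H_n(\ell)=\min\Big\{\frac A\zeta,\frac B{\zeta+n}\Big\},\qquad H_*(\ell)=\min\Big\{\frac A\zeta,\ \max\Big\{d,\frac B{\zeta+N}\Big\}\Big\}.$$

The function x ↦ h(x,(n−1)x;ℓ) is monotone, so its minimum over [0,1] is H_n(ℓ).

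Let ξ(ℓ) = 1 if d ≤ 0. If d > 0, let ξ(ℓ) be the point of [0,1] nearest to (A/d − ζ)/(N−1).

**Lemma 6.** The value ξ(ℓ) is stable, and it is the only stable value if d ≠ 0. Moreover h(ξ,(N−1)ξ;ℓ) = H_*(ℓ), and

$$H_N\le H_*\le H_1\le H_*+\frac{g-r\ell}{1+\zeta}.\tag{8}$$

*Proof.* By (7), stability of x is decided by the sign of A − d(ζ+(N−1)x). This expression is nonnegative if d = 0, positive if d < 0, and strictly decreasing in x if d > 0. This proves the claims about stability.

To evaluate h at ξ, consider three cases.

- If d > 0 and A ≤ dζ, then ξ = 0 and h = A/ζ ≤ d.
- If dζ < A < d(ζ+N−1), then h = d and B/(ζ+N) < d < A/ζ.
- Otherwise ξ = 1 and h = B/(ζ+N), which lies in [d, A/ζ].

In each case h = H_*.

The first inequality in (8) is clear. The second holds because B/(1+ζ) is a weighted mean of A/ζ and d, and is at least B/(ζ+N). For the third, use H_* ≥ min{A/ζ, d⁺} and B = d⁺ + g − rℓ. ∎

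## 4. Positive background information

In Sections 4.1–4.3 we assume r > 0 and ζ > 0.

### 4.1 Existence

Let H be H_n or H_*, and put λ = r/ζ. On [0, g/r] the function H is nonnegative, nonincreasing and λ-Lipschitz in ℓ, and H(g/r) = 0. So the map

$$(\Psi u)(z)=E_z\int_0^\infty e^{-\lambda\tau}\,[\lambda u+H(u)]\,d\tau$$

is monotone. It preserves the set {0 ≤ u ≤ g/r}, because g(Z) is a supermartingale.

The iterates of 0 under Ψ increase to a fixed point ℓ. By Lemma 5(ii), ℓ has rate H(ℓ). Call these fixed points ℓ_n and ℓ_*.

By (5), ℓ_n is the optimal regret of a team of n over all policies, and it is attained by an algorithm. In particular ℓ_n(μ) = L_n.

Put x_* = ξ(ℓ_*). By (5) and Lemma 6,

$$\ell_*=L^{x_*,(N-1)x_*}\le L^{y,(N-1)x_*}\qquad\text{for every }y.\tag{9}$$

Set L_* = ℓ_*(μ).

### 4.2 Bounds

**Lemma 7.** Let H ≥ H′ be two of the functions above, possibly with different values of ζ > 0, and let ℓ, ℓ′ be their fixed points. Then ℓ ≥ ℓ′. If ℓ(μ) = ℓ′(μ), then (H−H′)(ℓ) and (H−H′)(ℓ′) both vanish a.e.

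*Proof.* Let e ≥ 0 be either of these two functions, and put w = ℓ − ℓ′. The rate of w is e − κw, where κ ≥ 0 is a bounded difference quotient of −H′ or −H. Since |w| ≤ g/r, Lemma 5(i) and (4) give w(z) = E_z∫₀^∞ De dτ, with D > 0. ∎

In particular ℓ_N ≤ ℓ_* ≤ ℓ₁.

**Proof that L₁ − L_\* ≤ F.** Put w = ℓ₁ − ℓ_*, so 0 ≤ w ≤ ℓ₁. By monotonicity of H_* and by (8), the rate of w satisfies

$$H_1(\ell_1)-H_*(\ell_*)\le (H_1-H_*)(\ell_1)\le\frac{g-r\ell_1}{1+\zeta}\le\frac{g-rw}{1+\zeta}.$$

Lemma 5(i) with κ = r/(1+ζ) gives w(μ) ≤ F.

**Proof that L_\* < L₁.** At ℓ = ℓ₁ we have B > 0 by (6). On {d < 0}, therefore, H₁ = B/(ζ+1) > B/(ζ+N) = H_*. This set has positive measure, so Lemma 7 applies.

**Proof that L_N < L_\*.** The regret of a fixed policy from z is the z-average of a function of θ with values in [0, |θ|/r]. Hence ℓ_N is Lipschitz for the distance ∫|θ| d|z − z′|.

Evaluate A and B at ℓ_N. By (6), B > 0, so A/B is a continuous function of Y_τ for each τ > 0. We have H_* > H_N whenever

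$$\frac{\zeta}{\zeta+N}<\frac AB<\frac{\zeta+N-1}{\zeta+N}.$$

Suppose L_N = L_*. By Lemma 7 and continuity, for almost every τ the ratio A/B avoids this open interval for all values of Y_τ. The ratio is at least 1 where d ≤ 0, so it must stay above the interval.

Then H_N = B/(ζ+N) a.e. By (5), always pulling the risky arm is optimal for the team. This contradicts (6).

### 4.3 Undercutting

Say that y *beats* x if

$$L^{y,X_j}(\mu)<L^{x,X_j}(\mu)\quad\text{for every }X_j=jy+(N-1-j)x,\quad 0\le j\le N-1.$$

Then each user strictly prefers y, whatever the others choose. A platform that offers y against x therefore has payoff N. The next lemma is an analogue of Bertrand undercutting.

**Lemma 8.** Every algorithm x ≠ x_* is beaten by some algorithm.

*Proof.* Put ℓ = L^{x,(N−1)x}.

*Step 1: x is unstable at (z,ℓ(z)) on a set of positive measure.* Suppose instead that it is stable a.e.

A null set Γ is avoided at almost every time from a.e. starting state. Indeed, the Markov property gives

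$$\int\nu(dz)\int_0^\infty e^{-\tau}P_z(Z_\tau\in\Gamma)\,d\tau=\int_0^\infty\tau e^{-\tau}P(Z_\tau\in\Gamma)\,d\tau=0.$$

So (5), applied to the deviations y ≡ 0 and y ≡ 1, gives 0 ≤ ℓ ≤ g/r a.e. By Lemma 6, x = ξ(ℓ) a.e., and the rate of ℓ equals H_*(ℓ) a.e.

Thus the rate of w = ℓ − ℓ_* equals −κw a.e., for some bounded κ ≥ 0. Lemma 5(i) gives |w(z)| ≤ E_z g(Z_T)/r for a.e. z and almost every T. By (4), w = 0 a.e. Hence x = x_*, a contradiction.

*Step 2: a small perturbation beats x.* Put

$$\psi=a-r\ell-d(\zeta+(N-1)x),\qquad \hat x=1\{\psi>0\},\qquad y=x+\varepsilon(\hat x-x).$$

The function (x̂ − x)ψ is nonnegative, and it is positive wherever x is unstable. By (5) and (7),

$$\frac{L^{x,X_j}(\mu)-L^{y,X_j}(\mu)}{\varepsilon}=E\int_0^\infty D_\tau\frac{(\hat x-x)\,[a-rL^{x,X_j}-d(\zeta+X_j)]}{(\zeta+x+X_j)(\zeta+y+X_j)}\,d\tau,$$

where D is the discount factor for (y, X_j).

The integrand is bounded by a constant times e^{−rτ/(ζ+N)}(a+b), uniformly in ε. As ε → 0, L^{x,X_j} → ℓ pointwise, by dominated convergence in (1). So the right side converges to

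$$E\int_0^\infty \exp\Big(-\int_0^\tau\frac{r\,ds}{\zeta+Nx}\Big)\frac{(\hat x-x)\psi}{(\zeta+Nx)^2}\,d\tau>0.$$

A sufficiently small ε therefore works for all N values of j. ∎

### 4.4 The case r = 0

Here h, ξ, H_n and H_* do not depend on ℓ, and L^{y,X}(μ) = E∫h(y,X)dτ. Put x_* = ξ. It is a best response to itself by Lemma 6. We have

$$L_n=E\int_0^\infty H_n\,d\tau,\qquad L_*=E\int_0^\infty H_*\,d\tau.$$

These are finite because H₁ ≤ g/ζ. Integrating (8) gives L_N ≤ L_* ≤ L₁ ≤ L_* + F.

The two strictness arguments of Section 4.2 apply with A = a and B = b. In the second, the contradiction is that always pulling the risky arm has infinite regret.

Lemma 8 also holds. Since ζ ≤ v ≤ ζ+N, whether an algorithm has finite regret does not depend on X. If x has infinite regret, then x_* beats it.

Otherwise take y = (x + x_*)/2. Wherever x ≠ x_*, the number X_j/(N−1) lies strictly on the same side of x_* as x does. So a − d(ζ+X_j) has the strict sign of x_* − x, and (7) shows that y beats x.

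This argument uses only x_*, the optimal cutoff rules and midpoints. It therefore also applies to the smaller convex class of algorithms in Theorem 4 of [JJH].

### 4.5 Proof of Theorem 1

Against x_*, the profile in which everyone uses x_* is always a user equilibrium, by (9) or Section 4.4. So every reply to x_* has payoff 0, and (x_*, x_*) is an equilibrium.

Now let (x₁, x₂) be an equilibrium with, say, x₂ ≠ x_*. By Lemma 8, platform 1 can obtain N, so its payoff is N. Thus every user joins platform 1 in every user equilibrium, and platform 2 has payoff 0.

If x₁ ≠ x_*, platform 2 could obtain N by Lemma 8. Hence x₁ = x_*. The strict inequalities were proved above. ∎

We also record that L₁ ≤ NL_N for all ζ ≥ 0. The value L₁ is nonincreasing in r, because flow regret is nonnegative. It is nonincreasing in ζ > 0, by Lemma 7 or Section 4.4. Now apply (3). This completes the proof of Theorem 2 for ζ > 0.

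## 5. No background information

Let ζ = 0 and r > 0. Write m = −d for the posterior mean.

We use the following continuity property.

**(C)** The regret (2) converges if the intensities and speeds converge pointwise, y_k → y and v_k → v, with max{y_k, v/2} ≤ v_k ≤ N+1.

To see this, note that ∫₀^τ ds/v_k → ∫₀^τ ds/v. This holds by dominated convergence if the limit is finite, and by Fatou's lemma otherwise. Also v > 0 at almost every τ with D_τ > 0. So the integrands in (2) converge almost everywhere, and they are dominated by e^{−rτ/(N+1)}|m|.

**Lemma 9.** Let X: 𝒵 → [0, N−1] be measurable. The infimum of L^{y,X}(μ) over algorithms equals the infimum over policies, and it is at most L₁.

*Proof.* First restrict y to [ε,1]. Put H(ℓ) = min_{y∈{ε,1}} h(y,X;ℓ) and λ = r/ε. The slopes of λℓ + H(ℓ) lie in [0, λ − r/N]. So the map Ψ of Section 4.1 is a contraction of 𝓑.

Its fixed point has rate H. By (5), the minimizing algorithm is optimal among all [ε,1]-valued policies. By (C), L^{max(y,ε),X} → L^{y,X} as ε → 0. This proves the first claim.

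Let ℓ and y be the fixed point and the minimizer for X = 0. Comparison with constant intensities gives rℓ ≤ a + yd. Hence h(y,X;ℓ) ≤ h(y,0;ℓ), and (5) gives L^{y,X} ≤ ℓ. Finally, ℓ(μ) → L₁ as ε → 0. ∎

At (x,x) both platforms have payoff 0. A deviating platform earns more exactly when a single user strictly prefers to move to it. So (x,x) is an equilibrium if and only if x minimizes L^{y,(N−1)x}(μ) over algorithms y. This is Lemma 6 of [JJH]. Lemma 9 above now gives L_eq ≤ L₁.

### Existence

Let ℓ^ζ and x^ζ be ℓ_* and x_* for background rate ζ > 0. By Lemma 7, ℓ^ζ increases to a limit ℓ⁰ ≤ g/r as ζ ↓ 0. Hence x^ζ converges pointwise to

$$x^0=1\ \text{ on }\{d\le0\},\qquad x^0=\min\Big\{1,\frac{a-r\ell^0}{(N-1)d}\Big\}\ \text{ on }\{d>0\}.$$

The formula for ξ gives ζ + (N−1)x^ζ ≥ (N−1)x⁰. So (C) applies to both regrets in (9), and (x⁰, x⁰) is an equilibrium.

### The bound L_eq ≥ L₁ − F

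Let (x,x) be any symmetric equilibrium. Put

$$\kappa=\frac r{Nx}\ge\frac rN,\qquad D_\tau=e^{-\int_0^\tau\kappa},\qquad T=\inf\{\tau:D_\tau=0\},\qquad u(z)=\frac1NE_z\int_0^\infty Dm\,d\tau.$$

Then L_eq = a(μ)/r − u(μ).

Let κ′ be progressively measurable, bounded away from 0 and at most 2κ, with κ − κ′ of constant sign. Put D′_τ = 1{τ<T} exp(−∫₀^τ κ′). For s < T,

$$D'_s-D_s=\int_0^sD'_\tau(\kappa-\kappa')_\tau\frac{D_s}{D_\tau}\,d\tau .$$

Multiply by m(Z_s)/N, integrate, and use the Markov property. This gives

$$\frac1NE\int_0^T D'm\,d\tau=u(\mu)+E\int_0^TD'(\kappa-\kappa')\,u\,d\tau.\tag{10}$$

Fubini's theorem applies because κ − κ′ has constant sign and E∫|D′ − D||m|dτ < ∞.

We claim that almost surely, for almost every τ < T,

$$ru\ge m^+\qquad\text{and}\qquad ru\ge(N-1)xd.\tag{11}$$

By Lemma 9, x is a best response among all policies. On any event in 𝓕_τ, the user may switch permanently to one arm, with continuation reward 0 or m/r. This proves the first inequality.

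For the second, let Γ be the set of states where it fails. Consider the deviation that stops exploring on Γ and follows x elsewhere. Its discount rate κ′ equals Nκ/(N−1) on Γ and κ elsewhere. By (10), its gain is

$$E\int_0^TD'\,1_\Gamma\,\frac{(N-1)xd-ru}{N(N-1)x}\,d\tau .$$

This gain cannot be positive, which proves (11).

Considering the two signs of m separately, (11) gives κu ≥ m/N + d⁺. Now take κ′ = γκ in (10), with 0 < γ < 1. We obtain

$$u(\mu)\le E\int_0^TD^\gamma\Big[\frac{\gamma m}N-(1-\gamma)d^+\Big]d\tau\le\frac{E[\theta^+(1-e^{-\gamma rT/N})]}r-(1-\gamma)E\int_0^TD^\gamma d^+d\tau .$$

Letting γ ↓ 0 gives

$$L_{\rm eq}\ge\frac{E[\theta^+;T<\infty]}r+E\int_0^Td^+d\tau.$$

A lone user can pull the risky arm until T and then stop. Since b = d⁺ + g,

$$L_1\le\frac{E[\theta^+e^{-rT}]}r+E\int_0^Te^{-r\tau}b\,d\tau\le L_{\rm eq}+F.$$

### Strictness

Suppose that L_eq = L_N < a(μ)/r, so that u(μ) > 0. On bounded time intervals the law of Y is equivalent to Wiener measure. So 𝓕₀ is trivial, and martingales have continuous versions. In particular T > 0 almost surely.

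With κ′ = r/N, the left side of (10) is the reward when the whole team explores until T. By (3) and Lemma 9, this reward is at most the team optimum u(μ).

By (11), and because m ≠ 0 a.e., we have u > 0 at almost every τ < T. So (10) forces x = 1 at almost every τ < T. At those times (11) gives

$$|m|\le ru=m-e^{r\tau/N}M_\tau,\qquad M_\tau=E[\theta e^{-rT/N}\mid\mathcal F_\tau].$$

On {T < ∞}, the right side tends to 0 as τ ↑ T. So m(Z_T) = 0 there, and M₀ = 0.

Then u(μ) = (m(μ) − M₀)/r = m(μ)/r. This says that L_N = b(μ)/r, contradicting (6). Theorem 2 is proved. ∎

## 6. Proof of Theorem 3

By Theorem 2 and (3), it suffices to prove F = o(Λ) and L₁ ∼ Λ.

In case (G), guess that θ > 0 when Y_τ > θ₊τ/2. This gives E g(Z_τ) ≤ E|θ|·Φ(−θ₊√τ/2), so F = O(1). In case (S), (4) gives

$$F\le E\min\{1/|\theta|,\ |\theta|/r\}=O(\log(1/r)).$$

In every parameter range we have shown that L₁ is the infimum over all policies. For a lone user's policy, define, in real time and conditionally on θ,

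$$I(\theta)=E_\theta\int_0^\infty e^{-rt}y\,dt,\qquad J(\theta)=E_\theta\int_0^\infty e^{-rt}(1-y)\,dt.$$

Its regret is E[θ⁻I(θ) + θ⁺J(θ)]. Fix ε ∈ (0,1). Constants below may depend on ε and μ.

### Lower bound

Let θ < θ′, δ = θ′ − θ and q = ζ + r/δ². We claim that for each c > 0 there is C = C(ε,c) such that every policy satisfies

$$S:=\delta^2\,[I(\theta)+cJ(\theta')]\ \ge\ 2e^{-2\varepsilon}\log(1/q)-C.\tag{12}$$

Assume S < ∞. Put t₀ = ε/(qδ²), so that rt₀ ≤ ε and ζδ²t₀ ≤ ε. Let n be the time spent on the risky arm by real time t₀.

The amount of data at that time, ζt₀ + n, is a bounded stopping time for Y. By Girsanov's theorem, the relative entropy between the laws of these data under θ and θ′ is

$$\mathrm{KL}=\tfrac12\delta^2(\zeta t_0+E_\theta n)\le\tfrac12(\varepsilon+e^\varepsilon S).$$

The Bretagnolle–Huber inequality [LS, Theorem 14.2] states that P(G) + P′(Gᶜ) ≥ ½e^{−KL(P,P′)} for every event G. Apply it to G = {n > t₀/2}. We have

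$$I(\theta)\ge\tfrac12e^{-\varepsilon}t_0P_\theta(G),\qquad J(\theta')\ge\tfrac12e^{-\varepsilon}t_0P_{\theta'}(G^c).$$

Hence S ≥ c′q⁻¹exp(−e^εS/2) for some c′ = c′(ε,c) > 0. Take logarithms and use log S ≤ (e^{2ε} − e^ε)S/2 + O(1). This proves (12).

*Case (G).* Average (12) over θ′ drawn from μ conditioned on [θ₊, θ₊+ε], with c = θ₊ μ([θ₊,θ₊+ε])/Eθ⁻. For θ < 0 we have q ≤ (r+ζ)max{1, θ₊⁻²}. So, for small r + ζ,

$$L_1\ge E\Big[\frac{|\theta|}{(\theta_++\varepsilon-\theta)^2};\theta<0\Big]\Big(2e^{-2\varepsilon}\log\frac1{r+\zeta}-O(1)\Big).$$

*Case (S).* Choose η ≤ 1 with p ≥ (1−ε)p(0) on [−η,η]. For s ∈ [√r, η], pair θ = −s with θ′ = εs. Then δ = (1+ε)s and q ≤ 2r/s². Every policy has regret at least

$$(1-\varepsilon)p(0)\int_{\sqrt r}^\eta s\,[I(-s)+\varepsilon^2J(\varepsilon s)]\,ds\ \ge\ \frac{(1-\varepsilon)e^{-2\varepsilon}}{(1+\varepsilon)^2}\,\Lambda-O(\log(1/r)).$$

Here we used (12) and the identity ∫_{√r}^1 2 log(s²/r) ds/s = ½ log²(1/r).

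Letting ε → 0 gives liminf L₁/Λ ≥ 1 in both cases.

### Upper bound

For k ≥ 0 let λ_k = λ₀(1+ε)^k, and choose

- λ₀ = θ₊ and c_k = k + log(1/(r+ζ)) in case (G);
- λ₀ = √r and c_k = 1 + log(λ_k²/r) in case (S), where θ₊ = 0.

Pull the risky arm exactly when

$$Y_\tau>(\theta_+-\lambda_k/2)\tau-c_k/\lambda_k\qquad\text{for every }k.$$

We use standard facts about Brownian motion started at height w > 0. With drift γ > 0, it hits 0 with probability e^{−2γw}, and its expected time below 0 is e^{−2γw}/(2γ²). With drift −γ, its expected time above 0 is w/γ + 1/(2γ²).

Suppose θ < 0 and δ = θ₊ − θ ≥ λ₀. Choose k with λ_k ≤ δ < λ_{k+1}. The real time on the risky arm is at most the time that Y spends above line k. Hence

$$I(\theta)\le\frac{2(1+\varepsilon)c_k+2}{\delta^2}.\tag{13}$$

Suppose θ ≥ θ₊. Then line k is hit with probability

$$\pi_k=\exp\big(-c_k(1+2(\theta-\theta_+)/\lambda_k)\big).$$

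The safe arm is used only on or below some line, and data arrive at speed ζ while it is used. Therefore

$$J(\theta)\le\min\Big\{\frac1r\sum_k\pi_k,\ \ \frac1\zeta\sum_k\frac{2\pi_k}{\lambda_k^2}\Big\}.\tag{14}$$

*Case (G).* We have Σπ_k ≤ 2(r+ζ), so J = O(1) uniformly in θ ≥ θ₊. In (13), the quantity |θ|k/δ² is bounded. So the regret is at most (1+ε)Λ + O(1).

*Case (S).* For θ > √r, (14) gives

$$J(\theta)\le\sum_k\lambda_k^{-2}e^{-2\theta/\lambda_k}=O(\theta^{-2}),$$

because the grid is geometric. These values of θ contribute O(log(1/r)) to the regret.

For |θ| ≤ √r, the conditional regret is at most |θ|/r. These values contribute O(1).

By (13), the values θ < −√r contribute at most

$$E\Big[\frac{2(1+\varepsilon)\log(\theta^2/r)+O(1)}{|\theta|};\ \theta<-\sqrt r\Big]=(1+\varepsilon+o(1))\Lambda.$$

Letting ε → 0 completes the proof. ∎

## 7. Proof of Proposition 4

Choose a team-optimal algorithm x_N that equals 1 on {d ≤ 0}. This is possible because B/(ζ+N) ≤ A/ζ there.

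For s ∈ [0,1] put x = (1−s)x_N + s. The N-user regret of x is continuous in s. It equals L_N at s = 0, and it equals b(μ)/r > L₁ at s = 1. Choose s so that it equals the desired value in [L_N, L₁].

Let platform 1 offer x and platform 2 offer 1{d ≥ 0}. The flow regret of x is at most b, so its regret is at most b(μ)/r with any number of users. The rival's flow regret is max(a,b), so its regret exceeds b(μ)/r with any number of users. Thus all users join platform 1, which has the maximal payoff N.

After any deviation by platform 2, a single user who moved there would have regret at least L₁. So it remains a user equilibrium for everyone to stay, and platform 2 cannot gain. ∎
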